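\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\join}[2]{\langle #1, #2 \rangle}

\begin{document}
\title{Geometric realizations of cyclic $(n_k)$ configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A configuration of $n$ points and $n$ lines is cyclic if its lines are the translates of one $k$-element subset of $\Z/n$. Straight line realizations with $k=3$ have been known since the nineteenth century. We prove that realizations exist for every $k \geq 4$ as well, and that $n$ can be any integer with at least $k-1$ distinct prime factors. For fixed $k$ this covers almost all $n$. Variants of the construction have rational coordinates or span a projective space of any given dimension. For the blocks $\{0,1,4,6\}$ and $\{0,3,5,9\}$ we determine exactly which $n$ occur.
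\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} \label{secintro}
An $(n_k)$ configuration consists of $n$ points and $n$ lines, with exactly $k$ of the points on each line and exactly $k$ of the lines through each point. The simplest combinatorial examples are the cyclic ones, in which the points are the residues modulo $n$ and the lines are the translates of a single block. A basic problem is to decide which combinatorial configurations can be drawn with straight lines in the real plane. Three parts of the existing theory bear on the cyclic case.
\begin{itemize}
\item H. Schr\"oter showed in 1888 that the cyclic configuration with block $\{0,1,3\}$ can be drawn for every $n \geq 9$ (see \cite[Section 2.1]{G}). L. Berman, P. DeOrsey, J. Faudree, T. Pisanski, and A. \v{Z}itnik \cite{BDFPZ} gave rotationally symmetric drawings for many other blocks of size three.
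\item Cyclic configurations with larger $k$ have been studied at length as combinatorial objects, by way of modular Golomb rulers \cite{DFGMP} and cyclic Haar graphs \cite{BGGP}.
\item If no symmetry is required then $(n_4)$ configurations can be drawn precisely for $n \geq 18$, $n \neq 19$ (see \cite{L}). Berman, G. G\'evay, and Pisanski \cite{BGP} proved that for each $k$ all large enough $n$ occur, and Berman and Faudree \cite{BF} gave examples with rotational symmetry for each $k$.
\end{itemize}

As far as we know, it has remained open whether even one cyclic configuration with $k \geq 4$ can be drawn. A count of parameters is discouraging. The points and lines have $4n-8$ degrees of freedom modulo projective transformations, and they must satisfy $kn$ equations. Moreover, the full cyclic symmetry can never be induced by a projective transformation (Lemma \ref{lemrotation}), so it cannot be used directly to reduce the number of equations.

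We show that such drawings exist for every $k$ and almost every $n$. The points are products of complex numbers taken from one fixed line, and most of the equations hold because multiplication is commutative.

\smallskip
\centerline{------------}
\smallskip

It is convenient to allow any finite abelian group in place of $\Z/n$.

\begin{defin} \label{defreal}
Let $G$ be a finite abelian group, and let $B \subseteq G$ be a set of $k \geq 3$ elements whose differences generate $G$. A \emph{realization} of $(G,B)$ of dimension $D \geq 2$ is a family of points $P_r$ and lines $L_r$, indexed by $r \in G$ and spanning $\RP^D$, such that
\begin{itemize}
\item the $P_r$ are distinct and the $L_r$ are distinct, and
\item $P_s \in L_r$ if and only if $s-r \in B$.
\end{itemize}
For a set $B$ of integers that are distinct modulo $n$, write $C_n(B)$ for the pair $(\Z/n, B \bmod n)$. Say that $C_n(B)$ is \emph{geometric} if it has a realization of dimension two.
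\end{defin}

Thus a realization is connected and has no incidences other than the prescribed ones. Translating $B$ only relabels the lines. Since two points lie on at most one line, a realization can exist only if the $k(k-1)$ differences of distinct elements of $B$ are all different.

\begin{thm} \label{thmmain}
Let $k \geq 3$, and let $m_1,\ldots,m_{k-2} \geq 2$ be pairwise coprime integers with product $M$. Put
\begin{displaymath}
B = \{0, M, a_1, \ldots, a_{k-2}\}, \qquad
a_j = \begin{cases} M/m_j, & m_j \geq 3 \\ -M/2, & m_j = 2. \end{cases}
\end{displaymath}
Let $q \geq 3$, and if some $m_j$ equals $2$ assume that $q \notin \{3,4,6,10\}$. Then $C_{qM}(B)$ is geometric, and it has a realization with $q$-fold rotational symmetry.
\end{thm}

As in Schr\"oter's theorem, one block serves for infinitely many $n$. Letting the block vary gives the following.

\begin{cor} \label{cordensity}
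Let $k \geq 4$. There is a geometric cyclic $(n_k)$ configuration whenever $n$ has at least $k-1$ distinct prime factors. The number of $n \leq x$ for which there is none is
\begin{displaymath}
O_k\left(\frac{x (\log\log x)^{k-3}}{\log x}\right).
\end{displaymath}
\end{cor}

The restrictions on $n$ in Theorem \ref{thmmain} cannot be dropped. Taking $(m_1,m_2)=(2,3)$ gives a translate of $\{0,3,5,9\}$, and for this block the theorem is sharp, down to the excluded values of $q$. On the other hand, the shortest Golomb ruler with four marks, $\{0,1,4,6\}$, fails for all $n$.

\begin{thm} \label{thmfour}
\leavevmode
\begin{enumerate}
\item $C_n(\{0,1,4,6\})$ is never geometric.
\item $C_n(\{0,3,5,9\})$ is geometric if and only if $n$ is a multiple of $6$, $n \geq 30$, and $n \neq 36, 60$.
\end{enumerate}
\end{thm}

The last two results concern the field of definition and the dimension.

\begin{thm} \label{thmrational}
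Let $k \geq 3$, and let $n$ be a product of $k$ pairwise coprime integers, each at least $3$. Then some cyclic $(n_k)$ configuration has a realization in the plane with rational coordinates.
\end{thm}

\begin{thm} \label{thmdim}
Let $k \geq 3$ and $m_1,\ldots,m_{k-1} \geq 3$. Let $G = \prod_j \Z/m_j$, with standard generators $e_j$, and let $B = \{0,e_1,\ldots,e_{k-1}\}$. For $D \geq 2$, the pair $(G,B)$ has a realization of dimension $D$ if and only if $D < \min_j m_j$.
\end{thm}

Theorem \ref{thmrational} again applies to almost all $n$. Choosing the $m_j$ in Theorem \ref{thmdim} pairwise coprime gives cyclic $(n_k)$ configurations of every dimension $D \geq 2$.

\begin{rmk}
We do not determine all pairs $(n,k)$. In particular, we do not know if a geometric cyclic $(n_4)$ configuration can have $n$ prime, or if $30$ is the least possible $n$.
\end{rmk}

Here is the plan of the paper. Section \ref{secdefs} builds points and lines having all the required incidences, and Section \ref{secother} compares the construction with earlier ones. In Section \ref{secrealize} we remove the unwanted incidences, which proves Theorem \ref{thmmain} and Corollary \ref{cordensity}. Section \ref{secfour} treats a block of size four as a recurrence in order to prove Theorem \ref{thmfour}. Sections \ref{secrational} and \ref{secdim} contain the proofs of Theorems \ref{thmrational} and \ref{thmdim}, and Section \ref{seczoo} lists small examples.

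\section{Definition of the configurations} \label{secdefs}

\subsection{Loops}
Identify the Euclidean plane with $\C$. Fix $q \geq 3$ and a primitive $q$th root of unity $\zeta = e^{2i\theta}$ with $0 < \theta < \pi/2$. Let $\ell$ be the line through $1$ and $\zeta$. It misses the origin and consists of the points
\begin{equation} \label{eqz}
z(\phi) = e^{i\theta}\cos\theta\,(1+i\tan\phi) = \frac{\cos\theta}{\cos\phi}\,e^{i(\theta+\phi)}, \qquad -\frac{\pi}{2} < \phi < \frac{\pi}{2}.
\end{equation}
Call $\phi$ the \emph{angle} of $z(\phi)$. The points $1$ and $\zeta$ have angles $-\theta$ and $\theta$, and they are the only points of $\ell$ of modulus one.

\begin{defin}
A \emph{loop} of length $m \geq 2$ is a sequence of distinct points of $\ell$, indexed by $\Z/m$, whose product is a power of $\zeta$. A loop is \emph{long} if $m \geq 3$. A loop of length two is \emph{admissible} if neither of its angles is an integer multiple of $\pi/q$.
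\end{defin}

\begin{lem} \label{lemloop}
Let $m \geq 2$ and $|\sigma| < m\theta$. There are distinct $\phi_1,\ldots,\phi_m$ in $(-\pi/2,\pi/2)$ with
\begin{equation} \label{eqloop}
\sum_{l=1}^m \phi_l = \sigma, \qquad \prod_{l=1}^m \cos\phi_l = \cos^m\theta.
\end{equation}
The points $z(\phi_l)$ have product $e^{i(m\theta+\sigma)}$. In particular, for each $m \geq 3$ there is a loop of length $m$ with product $\zeta$.
\end{lem}

\begin{proof}
Choose distinct real numbers $c_l$ with sum zero, and put $\phi_l = \sigma/m + tc_l$. At $t=0$ the product of the cosines exceeds $\cos^m\theta$. It vanishes at the first positive $t$ for which some $|\phi_l|$ equals $\pi/2$. An intermediate value of $t$ therefore solves \eqref{eqloop}. The product of the points is read off from \eqref{eqz}. For the last statement take $\sigma = (2-m)\theta$.
\end{proof}

\begin{lem} \label{lemshort}
Let $q \geq 3$ and $q \notin \{3,4,6,10\}$. For a suitable choice of $\zeta$ there is an admissible loop of length two with product $\zeta^{-1}$.
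\end{lem}

\begin{proof}
Put $x = \pi/q$ and $\theta = ax$, where
\begin{displaymath}
a = \begin{cases}
(q-1)/2, & q \textrm{ odd} \\
q/2-1, & q \equiv 0 \pmod 4 \\
q/2-2, & q \equiv 2 \pmod 4.
\end{cases}
\end{displaymath}
Then $\gcd(a,q)=1$ and $\pi/3 < \theta < \pi/2$. Hence $\sigma = 2\pi-4\theta$ satisfies $0 < \sigma < 2\theta$, and Lemma \ref{lemloop} gives a loop with angles $\phi_1,\phi_2$ and product $e^{-2i\theta} = \zeta^{-1}$.

Suppose one of the angles is a multiple of $x$. Then both are, since $\sigma$ is. If $|\phi_1|,|\phi_2| \leq \theta$ then \eqref{eqloop} forces $|\phi_1|=|\phi_2|=\theta$, contrary to $0<\sigma<2\theta$. So we may assume $\theta < |\phi_1| < \pi/2$. Such a multiple of $x$ exists only when $q \equiv 2 \pmod 4$, and then $|\phi_1| = \pi/2-x$ and $\sigma = 8x$. As $\phi_2 < \pi/2$, we must have $\phi_1 = \pi/2-x$ and $\phi_2 = 9x-\pi/2$. Now \eqref{eqloop} reads $\sin x \sin 9x = \sin^2 2x$, or equivalently
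\begin{displaymath}
\sin 9x = \sin x + \sin 3x.
\end{displaymath}
For $q=14$ the left side is greater than $0.9$ and the right side is less than $0.85$. For $q \geq 18$ we have
\begin{displaymath}
\sin 9x - \sin 3x = 2\cos 6x \sin 3x \geq \sin 3x > \sin x.
\end{displaymath}
Either way we reach a contradiction.
\end{proof}

The advantage of long loops is that they can be deformed.

\begin{lem} \label{lemmove}
Let $z_1,z_2,z_3$ be distinct points of $\ell$. One can move $z_3$ over a small open segment of $\ell$ while moving $z_1$ and $z_2$ continuously along $\ell$ so that $z_1z_2z_3$ stays constant.
\end{lem}

\begin{proof}
By \eqref{eqz} it is enough to hold $\sum \phi_l$ and $\sum \log\cos\phi_l$ constant. The Jacobian of these two functions with respect to $(\phi_1,\phi_2)$ is $\tan\phi_1-\tan\phi_2$, which is nonzero. Apply the implicit function theorem.
\end{proof}

\subsection{Points and lines}
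Take $k-2$ loops. Let the $j$th one have length $m_j$, entries $z_{j,l}$ for $l \in \Z/m_j$, and product $\zeta^{b_j}$. Let $G$ be the abelian group with generators $e_0,e_1,\ldots,e_{k-2}$ and relations
\begin{equation} \label{eqgroup}
qe_0 = 0, \qquad m_je_j = b_je_0 \quad (1 \leq j \leq k-2).
\end{equation}
Each element of $G$ has a unique expression $\sum d_je_j$ with $0 \leq d_0 < q$ and $0 \leq d_j < m_j$ for $j \geq 1$. Call the $d_j$ its \emph{digits}. In particular $|G| = qm_1\cdots m_{k-2}$. The block
\begin{displaymath}
B = \{0,e_0,e_1,\ldots,e_{k-2}\}
\end{displaymath}
is the set of elements whose digits add up to at most one.

Define $Z_j : \Z \to \C^\times$ by $Z_j(0)=1$ and $Z_j(l+1) = z_{j,l}Z_j(l)$. For $r = \sum r_je_j$ put
\begin{equation} \label{eqP}
P_r = \zeta^{r_0}\prod_{j=1}^{k-2} Z_j(r_j), \qquad L_r = P_r \cdot \ell.
\end{equation}
These depend only on $r \in G$, because $\zeta^q=1$ and $Z_j(l+m_j) = \zeta^{b_j}Z_j(l)$. Multiplication by $P_r$ is a similarity, so $L_r$ is a line.

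\begin{prop} \label{propincident}
If $s-r \in B$ then $P_s \in L_r$. Multiplication by $\zeta$ takes $P_r$ to $P_{r+e_0}$ and $L_r$ to $L_{r+e_0}$.
\end{prop}

\begin{proof}
We have $P_s \in L_r$ exactly when $P_s/P_r \in \ell$. If $s-r$ has digits $d_j$ then
\begin{equation} \label{eqratio}
\frac{P_s}{P_r} = \zeta^{d_0}\prod_{j=1}^{k-2}\ \prod_{l=0}^{d_j-1} z_{j,r_j+l}.
\end{equation}
For $s-r \in B$ this is $1$, $\zeta$, or a single entry of a loop, so it lies on $\ell$. The second statement is immediate from \eqref{eqP}.
\end{proof}

\section{Connection with other constructions} \label{secother}

\begin{ex}
Take $k=3$ and one loop of length two. The points form two concentric regular $q$-gons, and each line joins two vertices of one of them and passes through a vertex of the other. Such configurations are called chiral astral. They are the ones used in \cite{BDFPZ} to realize cyclic $(n_3)$ configurations, and this case of Theorem \ref{thmmain} is not new.
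\end{ex}

\begin{ex}
In general, the points \eqref{eqP} fall into $m_1\cdots m_{k-2}$ regular $q$-gons, so our configurations are polycyclic in the sense of M. Boben and Pisanski \cite{BP}. If every loop has length two then there are $2^{k-2}$ polygons. This is the shape of the chiral $(n_k)$ configurations of Berman and Faudree \cite{BF}, which are the closest relatives of ours that we know. In that case $G$ maps onto $(\Z/2)^{k-2}$, so it is not cyclic once $k \geq 4$. For $G$ to be cyclic the lengths of the loops have to be pairwise coprime.
\end{ex}

\begin{rmk}
Pulled back to $\Z^{k-1}$, the function $P$ is a Desargues map as defined by A. Doliwa \cite{D}: each point is collinear with its forward neighbors in all coordinate directions. These maps are governed by the Hirota--Miwa equation. Products of linear factors like \eqref{eqP} are the well known wave functions of its simplest non-autonomous solutions. What is needed here in addition is to make them close up on a finite cyclic group without extra incidences.
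\end{rmk}

\section{Realizability} \label{secrealize}
Call a pair $(r,s)$ a \emph{false incidence} if $P_s \in L_r$ but $s-r \notin B$. We first note that false incidences are the only degeneracy that has to be ruled out.

\begin{lem} \label{lemdistinct}
Suppose that $P_s \in L_r$ if and only if $s-r \in B$, and that $B+t \neq B$ for all nonzero $t \in G$. Then the $P_r$ are distinct and the $L_r$ are distinct.
\end{lem}

\begin{proof}
If $L_r = L_{r'}$ then $r+B = r'+B$. If $P_s = P_{s'}$ then $s-B = s'-B$.
\end{proof}

The block of Section \ref{secdefs} satisfies the hypothesis on translates. Indeed, if $B+t=B$ with $t \neq 0$ then $t = e_j$ for some $j$, whereas $e_h+e_j \notin B$ for $h \neq j$.

\begin{prop} \label{propfaithful}
Suppose that at most one of the loops has length two, and that this loop, if present, is admissible. Then the long loops can be changed, keeping their lengths and products, so that \eqref{eqP} is a realization of $(G,B)$.
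\end{prop}

\begin{proof}
There are finitely many pairs $(r,s)$, and the ratio \eqref{eqratio} is continuous in the entries of the loops. So a small enough deformation creates no new false incidence, and it keeps the entries of each loop distinct. By Lemma \ref{lemdistinct} it suffices to show that any one false incidence $(r,s)$ can be destroyed by an arbitrarily small deformation. Let $d_j$ be the digits of $s-r$, so that $\sum_{j \geq 0} d_j \geq 2$. There are three cases.

First suppose $d_j \geq 2$ for some $j \geq 1$. As $d_j < m_j$, the $j$th loop has two entries that occur in \eqref{eqratio} and an entry $z$ that does not. Deform these three by Lemma \ref{lemmove}, with $z$ as the free point. During the deformation $P_s/P_r = c/z$ for a constant $c \neq 0$. Since $\ell$ misses the origin, $z \mapsto c/z$ maps $\ell$ injectively into a circle. Hence $P_s/P_r$ lies on $\ell$ for at most two values of $z$.

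Next suppose that $d_j \leq 1$ for all $j \geq 1$, and that some long loop contributes an entry $z$ to \eqref{eqratio}. Write $P_s/P_r = uz$. We can arrange that $u \neq 1$. If a second long loop contributes to $u$, this is done by moving its entry with Lemma \ref{lemmove}. Otherwise either $u = \zeta^{d_0}$ with $0<d_0<q$, or else $u = \zeta^{d_0}w$ for an entry $w$ of the admissible loop. The angle of $w$ is not $\pm\theta$, so $|w| \neq 1$. In both situations $u \neq 1$ already.

Multiplication by $u$ takes the point of $\ell$ nearest the origin to the point of $u\ell$ nearest the origin. Therefore $u\ell \neq \ell$, and $uz \in \ell$ for at most one $z \in \ell$. Now move $z$ by Lemma \ref{lemmove}, using two other entries of its loop. Those entries do not occur in \eqref{eqratio}, so $u$ is unchanged and the incidence disappears.

Finally suppose that no long loop contributes to \eqref{eqratio}. We claim this cannot happen. One possibility is $P_s/P_r = \zeta^{d_0}$ with $2 \leq d_0 < q$, and this point is not on $\ell$. The other is $P_s/P_r = \zeta^{d_0}w$, where $0 < d_0 < q$ and $w = z(\phi)$ belongs to the admissible loop. If this point were on $\ell$ it would equal $z(-\phi)$, since it differs from $w$ and has the same modulus. Then $\zeta^{d_0} = e^{-2i\phi}$ by \eqref{eqz}, making $\phi$ a multiple of $\pi/q$. This contradicts admissibility.
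\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
At most one $m_j$ equals $2$. If there is one, take $\zeta$ and the corresponding loop from Lemma \ref{lemshort}, so that $b_j=-1$. If not, take $\zeta = e^{2\pi i/q}$. For each $m_j \geq 3$ take a loop with $b_j=1$ from Lemma \ref{lemloop}. By Propositions \ref{propincident} and \ref{propfaithful}, the group $G$ with the block $\{0,e_0,\ldots,e_{k-2}\}$ has a realization with $q$-fold rotational symmetry.

The assignment $e_0 \mapsto M$, $e_j \mapsto a_j$ respects \eqref{eqgroup} modulo $qM$, so it defines a homomorphism $G \to \Z/qM$. A prime factor of $M$ divides exactly one $m_j$, and then it does not divide $a_j$. Thus $\gcd(M,a_1,\ldots,a_{k-2})=1$ and the homomorphism is onto. Both groups have order $qM$, so it is an isomorphism. It carries our block to the one in the statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordensity}]
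Let $p$ be the largest prime factor of $n$ and let $q$ be the largest power of $p$ dividing $n$. As $n$ has at least three prime factors, $p \geq 5$, and so $q \notin \{3,4,6,10\}$. The integer $n/q$ has at least $k-2$ distinct prime factors. It is therefore a product of $k-2$ pairwise coprime integers $m_j \geq 2$, and Theorem \ref{thmmain} applies.

By G. H. Hardy and S. Ramanujan \cite{HR}, for fixed $\nu \geq 1$ the number of $n \leq x$ with exactly $\nu$ distinct prime factors is $O_\nu(x(\log\log x)^{\nu-1}/\log x)$. Summing over $\nu \leq k-2$ gives the estimate.
\end{proof}

\section{Two blocks of size four} \label{secfour}
When four points lie on each line in a translation invariant pattern, each point is the intersection of two lines spanned by earlier points. The configuration is then an orbit of a recurrence, which can be followed by means of projective invariants. This technique is used by M. Glick and P. Pylyavskyy \cite{GP} for their $Y$-meshes, which are indexed by $\Z^2$. For the two blocks in Theorem \ref{thmfour} the invariants turn out to be periodic, and this forces every realization to have a projective symmetry.

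Write $\join{X}{Y}$ for the line through $X$ and $Y$. A realization with $k=4$ has twelve distinct nonzero differences, so we may assume $n \geq 13$ throughout. In particular, any thirteen consecutive $P_r$ are distinct.

\begin{lem} \label{lemrotation}
Consider a realization of $(G,B)$ in $\RP^2$. Let $t \in G$ have order $q > 1$, and suppose a projective transformation $g$ satisfies $g(P_r) = P_{r+t}$ for all $r$. Then:
\begin{enumerate}
\item in a suitable affine chart $\C$, the map $g$ is multiplication by a primitive $q$th root of unity,
\item the line at infinity of this chart is not one of the $L_r$, and
\item no $L_r$ contains three points of one orbit of $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose two of the lines through $P_0$ and two further points on each. These four points are in general position and are fixed by $g^q$, so $g$ has order $q$. An element of finite order in $PGL_3(\R) \cong SL_3(\R)$ preserves an inner product and is therefore conjugate to a rotation. This gives (1). The line at infinity is invariant while $g(L_r) = L_{r+t} \neq L_r$, which gives (2). Each orbit is a single point, or lies on a circle, or lies on the line at infinity, and (3) follows.
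\end{proof}

\subsection{The block $\{0,1,4,6\}$}
Suppose $C_n(\{0,1,4,6\})$ has a realization in the plane. The lines $L_0$, $L_1$, $L_{-1}$ form a triangle with vertices $P_0,P_1,P_5$, and they contain $P_4$, $P_2$, $P_3$ respectively. So there are unique projective coordinates in which
\begin{align*}
P_0 &= [1:0:0], & P_1 &= [0:1:0], & P_5 &= [0:0:1], \\
P_2 &= [0:1:1], & P_3 &= [1:0:1], & P_4 &= [1:\tau_0:0].
\end{align*}
Define $\tau_r$ from $P_r,\ldots,P_{r+5}$ in the same way. For all $r$ we have
\begin{equation} \label{eqrec1}
P_{r+6} = L_r \cap L_{r+2} = \join{P_r}{P_{r+1}} \cap \join{P_{r+2}}{P_{r+3}}.
\end{equation}
Thus $P_6 = [1:-1:0]$, and $\tau_0 \neq -1$ because $P_4 \neq P_6$. The vectors
\begin{displaymath}
E_1 = (0,1+\tau_0,0), \qquad E_2 = (0,1,1), \qquad E_3 = (1,-1,0)
\end{displaymath}
represent $P_1,P_2,P_6$, and
\begin{displaymath}
P_3 = [E_2+E_3], \qquad P_4 = [E_1+E_3], \qquad P_5 = [E_1-(1+\tau_0)E_2].
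\end{displaymath}
Hence $\tau_1 = -1-\tau_0$. Applying this twice gives $\tau_2=\tau_0$.

\begin{proof}[Proof of Theorem \ref{thmfour}(1)]
Since $\tau_2=\tau_0$, some projective transformation takes $P_r$ to $P_{r+2}$ for $0 \leq r \leq 5$. By \eqref{eqrec1} and induction it does so for all $r$. The points $P_0,P_4,P_6$ lie in one orbit and on $L_0$, which contradicts Lemma \ref{lemrotation}.
\end{proof}

\subsection{The block $\{0,3,5,9\}$}

\begin{prop} \label{propsix}
For any realization of $C_n(\{0,3,5,9\})$ in the plane there is a projective transformation taking $P_r$ to $P_{r+6}$ for all $r$.
\end{prop}

\begin{proof}
The points $P_0,P_3,P_2$ are not collinear, since $P_2 \notin L_0$. The lines $L_0$, $L_{-3}$, $L_2$, $L_3$, $L_{-2}$, $L_{-1}$ contain the points with indices
\begin{displaymath}
(0,3,5), \quad (0,2,6), \quad (2,5,7), \quad (3,6,8), \quad (3,7,1), \quad (2,8,4)
\end{displaymath}
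respectively. Using these triples in order, we find unique coordinates with
\begin{align*}
P_0 &= [1:0:0], & P_3 &= [0:1:0], & P_2 &= [0:0:1], \\
P_5 &= [1:1:0], & P_6 &= [1:0:1], & P_7 &= [1:1:\alpha], \\
P_8 &= [1:\beta:1], & P_1 &= [1:\gamma:\alpha], & P_4 &= [1:\beta:\delta].
\end{align*}
The collinearity of $P_1,P_4,P_6$ says that
\begin{equation} \label{eqdelta}
\gamma(\delta-1) = \beta(\alpha-1).
\end{equation}
We have $\alpha,\beta \neq 0$ and $\gamma \neq 1$ because the points are distinct. The conditions $P_1 \notin L_3$, $P_4 \notin L_0$, and $P_1 \notin L_{-1}$ give $\alpha \neq 1$, $\delta \neq 0$, and $\beta \neq \gamma$. Then $\gamma \neq 0$ by \eqref{eqdelta}. Define $\alpha_r,\beta_r,\gamma_r,\delta_r$ from $P_r,\ldots,P_{r+8}$ in the same way. They obey the same equation and inequalities, which justifies the divisions below.

To pass from $r=0$ to $r=1$, represent $P_1,P_4,P_3$ by
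\begin{displaymath}
E_1 = \beta(1,\gamma,\alpha), \qquad E_2 = -\gamma(1,\beta,\delta), \qquad E_3 = \beta(1-\gamma)(0,1,0).
\end{displaymath}
This is the correct normalization, since $E_1+E_2 = (\beta-\gamma)(1,0,1)$ represents $P_6$ and $E_1+E_3 = \beta(1,1,\alpha)$ represents $P_7$. By definition
\begin{gather*}
P_8 = [E_1+E_2+\alpha_1E_3], \qquad P_9 = [E_1+\beta_1E_2+E_3], \\
P_2 = [E_1+\gamma_1E_2+\alpha_1E_3].
\end{gather*}
We know $P_8$, the third coordinate of $P_9 \in L_0$ vanishes, and the first coordinate of $P_2$ vanishes. This determines $\alpha_1,\beta_1,\gamma_1$. After shifting indices the result is
\begin{equation} \label{eqstep}
\alpha_{r+1} = \frac{\beta_r-\gamma_r}{1-\gamma_r}, \qquad
\beta_{r+1} = \frac{\alpha_r\beta_r}{\gamma_r\delta_r}, \qquad
\gamma_{r+1} = \frac{\beta_r}{\gamma_r}.
\end{equation}
It follows that $\gamma_{r+2} = \alpha_r/\delta_r$, and \eqref{eqdelta} becomes $\delta_r = 1+\gamma_{r+1}(\alpha_r-1)$. Two other forms of \eqref{eqdelta} are $\gamma(\delta-\alpha) = (\alpha-1)(\beta-\gamma)$ and $\alpha\beta-\gamma\delta = \beta-\gamma$. With these we compute
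\begin{align*}
\alpha_2 &= \frac{\beta(\delta-\alpha)}{\delta(\beta-\gamma)} = \frac{\beta(\alpha-1)}{\gamma\delta} = 1-\frac{1}{\delta}, \\
\frac{1}{\gamma_3} &= \frac{\delta_1}{\alpha_1} = \frac{\delta(1-\gamma)+\alpha(\beta-1)}{\delta(\beta-\gamma)} = \frac{\alpha+\gamma-1}{\gamma\delta}, \\
\beta_3 &= \frac{\alpha_2\gamma_3}{\delta_2} = \frac{\alpha_2}{1/\gamma_3+\alpha_2-1} = \frac{\gamma\delta\,\alpha_2}{\alpha-1} = \beta.
\end{align*}
So $\beta_{r+3}=\beta_r$ for all $r$. By \eqref{eqstep},
\begin{displaymath}
\gamma_{r+6} = \gamma_r\,\frac{\beta_{r+1}\beta_{r+3}\beta_{r+5}}{\beta_r\beta_{r+2}\beta_{r+4}} = \gamma_r,
\end{displaymath}
and then $\alpha_{r+6}=\alpha_r$ and $\delta_{r+6}=\delta_r$ as well. Hence some projective transformation takes $P_r$ to $P_{r+6}$ for $0 \leq r \leq 8$. It does so for all $r$, by induction using
\begin{displaymath}
P_{r+9} = L_r \cap L_{r+4} = \join{P_r}{P_{r+3}} \cap \join{P_{r+4}}{P_{r+7}}.
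\end{displaymath}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfour}(2)]
Theorem \ref{thmmain} with $(m_1,m_2)=(2,3)$ realizes the block $\{-3,0,2,6\}$, and hence its translate $\{0,3,5,9\}$, for all the stated $n$.

Conversely, take any realization. The shifts of the index that are induced by projective transformations form a subgroup of $\Z/n$, which contains $6$ by Proposition \ref{propsix}. If $6$ does not divide $n$ then this subgroup contains $2$ or $3$. Both options violate Lemma \ref{lemrotation}, because $L_0$ contains $P_3,P_5,P_9$ and also $P_0,P_3,P_9$. Thus $n=6q$ with $q \geq 3$.

Use the chart of Lemma \ref{lemrotation} for $t=6$. After a reflection, the rotation is multiplication by a primitive $q$th root of unity $\zeta = e^{2i\theta}$ with $0<\theta<\pi/2$. The line $L_{r-3}$ joins $P_r$ to its image $P_{r+6}$. So $P_r$ is neither the origin nor at infinity, and $L_{r-3} = P_r\cdot\ell$. This line also contains $P_{r-3}$. Therefore
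\begin{displaymath}
P_{-3}/P_0 = z(\phi_1), \qquad P_0/P_3 = z(\phi_2)
\end{displaymath}
for some angles $\phi_1,\phi_2$, and the product of these two points is $\zeta^{-1}$. Put $\sigma = \phi_1+\phi_2$. By \eqref{eqz}, $\sigma \equiv -4\theta \pmod{2\pi}$ and
\begin{displaymath}
\cos^2\theta = \cos\phi_1\cos\phi_2 \leq \cos^2(\sigma/2).
\end{displaymath}
Equality would give $\phi_1=\phi_2=\pm\theta$, so that $P_{-3}$ would equal $P_0$ or $P_6$. Hence $|\sigma|<2\theta$. The congruence now forces $\sigma = 2\pi-4\theta$, and so $\theta > \pi/3$. In other words, some integer prime to $q$ lies strictly between $q/3$ and $q/2$. This fails for $q=3,4,6,10$.
\end{proof}

\section{Rational realizations} \label{secrational}
To work over $\Q$ we replace the group $\C^\times$ by $\Q^2$, and the line $\ell$ by the parabola
\begin{displaymath}
\Gamma = \{(x,x^2-6) : x \in \Q\}.
\end{displaymath}
A standard change of coordinates, $(x,y) \mapsto (x,y-x^2)$, is a bijection of $\Q^2$ taking each translate of $\Gamma$ to a line. It is thus enough to find a realization by points and translates of $\Gamma$. In this section a \emph{loop} is a sequence of distinct points of $\Gamma$ with sum zero.

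\begin{lem} \label{lemratloop}
There is a loop of each length $m \geq 3$. Any three entries of a loop can be changed by an arbitrarily small amount, keeping their sum, in such a way that a chosen one of the three takes infinitely many values.
\end{lem}

\begin{proof}
The conditions on the first coordinates are $\sum x_l = 0$ and $\sum x_l^2 = 6m$. They define a sphere of dimension $m-2$ in a rational hyperplane. This sphere has a rational point, obtained by concatenating copies of
\begin{displaymath}
(3,0,-3), \qquad (4,0,-2,-2), \qquad (4,1,0,-2,-3).
\end{displaymath}
Projection from that point shows that the rational points are dense, so some of them have distinct coordinates.

Similarly, fixing the sum and the sum of squares of three distinct rational numbers defines a circle on which the rational points are dense. Each coordinate takes any given value at most twice on this circle.
\end{proof}

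\begin{proof}[Proof of Theorem \ref{thmrational}]
Write $n = m_1\cdots m_k$ as in the statement. Let $G = \prod_j \Z/m_j$, which is cyclic, and let $B = \{e_1,\ldots,e_k\}$ consist of the standard generators. The quotient of $G$ by the differences of $B$ is generated by one element whose order divides every $m_j$, so it is trivial. If $B+t=B$ with $t \neq 0$ then $t = e_h-e_j$ with $h \neq j$. This is impossible, because $e_l+e_h-e_j \notin B$ for a third index $l$.

Choose a loop $(z_{j,l})$ of each length $m_j$ and put
\begin{displaymath}
P_r = \sum_{j=1}^k \sum_{l=0}^{r_j-1} z_{j,l}, \qquad L_r = P_r+\Gamma,
\end{displaymath}
where $0 \leq r_j < m_j$. If $s-r$ has digits $d_j$ then $P_s-P_r$ is a sum containing $d_j$ cyclically consecutive entries of the $j$th loop for each $j$. It lies on $\Gamma$ if $\sum d_j=1$, which is to say if $s-r \in B$. It does not if $\sum d_j=0$.

As in Proposition \ref{propfaithful}, it remains to destroy a false incidence with $\sum d_j \geq 2$ by an arbitrarily small change of the loops. If some $d_j \geq 2$, apply Lemma \ref{lemratloop} to two entries of the $j$th loop that occur in the sum and one entry $z$ that does not. Then $P_s-P_r = c-z$ with $c$ constant, and the parabolas $c-\Gamma$ and $\Gamma$ share at most two points. Otherwise at least two loops contribute one entry each. Let $z$ be one of these entries and write $P_s-P_r = u+z$. By moving a different loop we may assume $u \neq 0$. Then $u+\Gamma$ and $\Gamma$ share at most one point, and moving $z$ removes the incidence. Lemma \ref{lemdistinct} completes the proof.
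\end{proof}

\section{Higher dimensional realizations} \label{secdim}
In higher dimensions the loops are supplied by the roots of a polynomial. We begin by choosing real numbers $p_0<p_1<p_2<\cdots$ such that each polynomial
\begin{displaymath}
F_m(x) = (x-p_0)(x-p_1)\cdots(x-p_{m-1}), \qquad m \geq 2,
\end{displaymath}
has $m-1$ distinct critical values. This can be done inductively. As $p_m \to \infty$, the polynomial $F_m(x)(1-x/p_m)$ has $m-1$ critical values tending to those of $F_m$. The remaining one has absolute value at least $|F_m(p_m/2)|/2$, which tends to infinity.

Fix $D \geq 2$ and multiply vectors in $\R^{D+1}$ coordinatewise. Let $p = (p_0,\ldots,p_D)$, and let $W_d$ be the span of $1,p,\ldots,p^d$, where $1$ is the all ones vector. Then $\dim W_d = \min(d,D)+1$. For $t$ in a small interval $(0,\epsilon)$, the roots $x_{m,l}(t)$ of $F_m(x)=t$, indexed by $l \in \Z/m$, are real, distinct, and analytic in $t$. Put $v_{m,l}(t) = p - x_{m,l}(t) \cdot 1$, an element of $W_1$. If $m > D$ then $F_m$ vanishes at each coordinate of $p$, so
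\begin{equation} \label{eqclose}
\prod_{l \in \Z/m} v_{m,l}(t) = -t \cdot 1.
\end{equation}
In particular, each $v_{m,l}(t)$ is invertible.

\begin{lem} \label{lemspan}
Let $I \subset \Z/m$ have $d$ elements, where $1 \leq d < m$. As $t$ ranges over $(0,\epsilon)$, the vectors $\prod_{l \in I} v_{m,l}(t)$ span $W_d$.
\end{lem}

\begin{proof}
The vectors lie in $W_d$. Suppose a linear functional vanishes on all of them. The monodromy group of the roots of $F_m(x)=t$ is transitive. It is generated by transpositions, because the critical points are simple and have distinct values. So it is the full symmetric group. By analytic continuation in $t$, the functional also vanishes on $\prod_{l \in J} v_{m,l}(t)$ for every $d$-element set $J$. Now fix $t$ and $d+1$ of the roots. The products that omit one of these roots are, up to scalars, the Lagrange basis of the polynomials of degree at most $d$, evaluated at $p$. Hence the functional vanishes on $W_d$.
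\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdim}]
Say that $m_1$ is the least of the $m_j$. In any realization, $P_{r+e_j} \in \join{P_r}{P_{r+e_1}}$ for all $j$. By induction on $r_2+\cdots+r_{k-1}$, every point lies in the span of the $m_1$ points $P_{le_1}$. Thus $D < m_1$.

Now assume $2 \leq D < m_1$. For $(t_1,\ldots,t_{k-1}) \in (0,\epsilon)^{k-1}$ and $0 \leq r_j < m_j$, put
\begin{displaymath}
V_r = \prod_{j=1}^{k-1}\ \prod_{l=0}^{r_j-1} v_{m_j,l}(t_j).
\end{displaymath}
Let $P_r$ and $L_r$ be the point and the line of $\RP^D$ given by $V_r$ and $V_rW_1$. The vectors $V_{le_1}$ with $0 \leq l \leq D$ are polynomials in $p$ of degrees $0,\ldots,D$, so the points span $\RP^D$. Let $s-r$ have digits $d_j$. By \eqref{eqclose}, $V_s/V_r$ is a nonzero scalar multiple of $\prod_j g_j(t_j)$, where $g_j$ is a product of $d_j$ cyclically consecutive vectors $v_{m_j,l}$. So $P_s \in L_r$ if and only if
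\begin{equation} \label{eqbad}
g_1(t_1)\cdots g_{k-1}(t_{k-1}) \in W_1.
\end{equation}
This holds when $\sum d_j \leq 1$, that is, when $s-r \in B$.

Let $\sum d_j \geq 2$, and suppose \eqref{eqbad} holds for all values of the parameters. If some $d_j \geq 2$, vary $t_j$ alone. By Lemma \ref{lemspan} the left side of \eqref{eqbad} spans a space of dimension at least three, a contradiction. Otherwise $d_h=d_j=1$ for some $h \neq j$. Let $u$ be the product of the factors other than $g_j$. Varying $t_j$ shows that $uW_1 \subseteq W_1$. Then $u$ and $up$ both lie in $W_1$, and as $p^2 \notin W_1$ the vector $u$ is a multiple of $1$. But the values of $u$ span a two dimensional space as $t_h$ varies, which is again a contradiction.

Each false incidence is therefore confined to a proper analytic subset of $(0,\epsilon)^{k-1}$. Choose the parameters outside these finitely many subsets. No nonzero translation preserves $B$, by the argument following Lemma \ref{lemdistinct}, so that lemma shows we have a realization.
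\end{proof}

\section{Small examples} \label{seczoo}
Table \ref{tabzoo} shows the first cases of Theorem \ref{thmmain}. Each block has been translated to start at $0$.

\begin{table}[h]
\begin{tabular}{c|c|c|c|c}
$k$ & $m_1,\ldots,m_{k-2}$ & Block & $n$ & First $n$ \\
\hline
3 & $2$ & $\{0,1,3\}$ & $2q$ & 10 \\
3 & $3$ & $\{0,1,3\}$ & $3q$ & 9 \\
4 & $2,3$ & $\{0,3,5,9\}$ & $6q$ & 30 \\
4 & $3,4$ & $\{0,3,4,12\}$ & $12q$ & 36 \\
5 & $2,3,5$ & $\{0,15,21,25,45\}$ & $30q$ & 150 \\
5 & $3,4,5$ & $\{0,12,15,20,60\}$ & $60q$ & 180 \\
6 & $2,3,5,7$ & $\{0,105,135,147,175,315\}$ & $210q$ & 1050
\end{tabular}
\medskip
\caption{Some geometric cyclic $(n_k)$ configurations.}
\label{tabzoo}
\end{table}

\begin{ex}
Our smallest example with $k=4$ is $C_{30}(\{0,3,5,9\})$, whose points form six concentric regular pentagons. Here $\theta = 2\pi/5$, so $\ell$ is a diagonal of the pentagon of fifth roots of unity. The loop of length two is determined, up to order, by
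\begin{displaymath}
\phi_1+\phi_2 = \frac{2\pi}{5}, \qquad \cos(\phi_1-\phi_2) = 1-\frac{\sqrt{5}}{2}.
\end{displaymath}
The loop of length three is a generic member of the one parameter family given by \eqref{eqloop} with $\sigma = -2\pi/5$.
\end{ex}

\begin{ex}
The values $n=36$ and $n=60$, which are excluded in Theorem \ref{thmfour}(2), are both covered by the block $\{0,3,4,12\}$. So a geometric cyclic $(n_4)$ configuration exists for every multiple of $6$ from $30$ on.
\end{ex}

\begin{thebibliography}{99}
\bibitem{BGGP} N. Ba\v{s}i\'c, J. Gro\v{s}elj, B. Gr\"unbaum, and T. Pisanski, Splittable and unsplittable graphs and configurations, arXiv:1803.06568.
\bibitem{BDFPZ} L. W. Berman, P. DeOrsey, J. R. Faudree, T. Pisanski, and A. \v{Z}itnik, Chiral astral realizations of cyclic 3-configurations, \textsl{Discrete Comput. Geom.} \textbf{64} (2020), 542--565.
\bibitem{BF} L. W. Berman and J. R. Faudree, Highly incident configurations with chiral symmetry, \textsl{Discrete Comput. Geom.} \textbf{49} (2013), 671--694.
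\bibitem{BGP} L. W. Berman, G. G\'evay, and T. Pisanski, Eventually, geometric $(n_k)$ configurations exist for all $n$, arXiv:2104.00045.
\bibitem{BP} M. Boben and T. Pisanski, Polycyclic configurations, \textsl{European J. Combin.} \textbf{24} (2003), 431--457.
\bibitem{DFGMP} A. A. Davydov, G. Faina, M. Giulietti, S. Marcugini, and F. Pambianco, On constructions and parameters of symmetric configurations $v_k$, arXiv:1203.0709.
\bibitem{D} A. Doliwa, Desargues maps and the Hirota--Miwa equation, \textsl{Proc. R. Soc. A} \textbf{466} (2010), 1177--1200.
\bibitem{GP} M. Glick and P. Pylyavskyy, $Y$-meshes and generalized pentagram maps, \textsl{Proc. Lond. Math. Soc.} \textbf{112} (2016), 753--797.
\bibitem{G} B. Gr\"unbaum, Configurations of Points and Lines, Graduate Studies in Mathematics \textbf{103}, American Mathematical Society, Providence, RI (2009).
\bibitem{HR} G. H. Hardy and S. Ramanujan, The normal number of prime factors of a number $n$, \textsl{Quart. J. Math.} \textbf{48} (1917), 76--92.
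\bibitem{L} W. Lu, Symmetric, rational and infinitely many $(23_4)$ configurations, and the end of the existence problem for geometric $(n_4)$ configurations, arXiv:2610.14099.
\end{thebibliography}
\end{document}
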